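\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\numberwithin{equation}{section}
\newcommand{\proof}{\noindent{\sc Proof.} \quad}
\newcommand{\proofc}{\noindent{\sc Proof} \ }
\newcommand{\qed}{\hfill$\Box$ \vskip.2cm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\pO}{\partial\Omega}
\newcommand{\bom}{\overline{\Omega}}
\newcommand{\io}{\int_\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\tm}{T_{max}}
\newcommand{\Ms}{M^\star}
\newcommand{\Mss}{M^{\star\star}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\F}{\mathcal{F}}
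\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}

\begin{document}
\title{Topology decides the secondary critical mass in a\\ planar no-flux-Dirichlet Keller-Segel system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The system
\[
\left\{\begin{array}{l} u_t=\Delta u-\nabla\cdot(u\nabla v),\\[1mm] 0=\Delta v-kv+u,\end{array}\right. \qquad\qquad(\star)
\]
with $k>0$ is considered in an arbitrary smoothly bounded domain $\Omega\subset\R^2$, with no flux of $u$ through $\pO$ and with $v=0$ on $\pO$. In strictly star-shaped domains, Fuhrmann, Lankeit and Winkler discovered a secondary critical mass beyond which no solution remains bounded.

We show that this phenomenon occurs {\em if and only if $\Omega$ is simply connected}. In that case the secondary critical mass is finite and strictly larger than $8\pi$, and all solutions of sufficiently large mass blow up in finite time. If $\Omega$ has a hole, then there are steady states of every mass.

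We also show that ($\star$) admits {\em no infinite-time blow-up at all}. In every domain and at every mass, the multiples of $8\pi$ included, each solution either blows up in finite time or converges to a steady state. This is false for $k=0$.
\end{abstract}

\section{Introduction}
{\bf A Keller-Segel system with a Dirichlet condition for the attractant.} \quad
Throughout, $\Omega\subset\R^2$ is a bounded connected open set with $C^\infty$ boundary. We study the problem
\begin{equation}\label{0}
\left\{\begin{array}{ll}
u_t=\Delta u-\nabla\cdot(u\nabla v),\qquad & x\in\Omega,\ t>0,\\[1mm]
0=\Delta v-kv+u, & x\in\Omega,\ t>0,\\[1mm]
\partial_\nu u-u\partial_\nu v=v=0, & x\in\pO,\ t>0,\\[1mm]
u(x,0)=u_0(x), & x\in\Omega,
\end{array}\right.
\end{equation}
for nonnegative $u_0\in C^0(\bom)$ of mass $m=\io u_0>0$. It goes back to a model for flat cell fragments (\cite{BLATM}, \cite{BFR}). There $u$ is the density of myosin, $v$ is the stress in the actin gel, and $k>0$ accounts for traction with the substrate. The mass is conserved, and the steady states of mass $m$ are the solutions of
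\begin{equation}\label{stat}
-\Delta v+kv=u=\frac{me^v}{\io e^v}\quad\mbox{in }\Omega,\qquad v=0\quad\mbox{on }\pO.
\end{equation}

\noindent{\bf Critical masses and infinite-time blow-up.} \quad
Solutions of mass less than $8\pi$ are bounded, while at each larger mass some solutions blow up (\cite{suzuki13}, \cite[Theorem A]{FLW}). Under Neumann conditions for $v$, constant equilibria exist at every mass. For \eqref{0}, in contrast, Fuhrmann, Lankeit and Winkler found that large mass alone can force unboundedness.

\medskip\noindent
{\bf Theorem A} (\cite{FLW}) \quad {\it If $\inf_{\pO}x\cdot\nu>0$, then no solution of \eqref{0} with $m>4|\pO|/\inf_{\pO}x\cdot\nu+2k|\Omega|$ is global and bounded. If $\Omega$ is a disk and $k>0$, then there are global bounded solutions with $m>8\pi$.}

\medskip\noindent
This leaves two basic questions. Which domains have such a secondary critical mass? And is the resulting blow-up a finite-time event? The proof of Theorem A excludes steady states, and so does not distinguish finite-time from infinite-time blow-up.

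More is known for $k=0$. Large mass forces finite-time blow-up in balls (\cite{biler}), and the masses of steady states are bounded in simply connected domains (\cite{battaglia}). In multiply connected domains steady states exist for $m\notin8\pi\N$ (\cite{CL03}), whereas solvability at $m=8\pi$ depends on the geometry (\cite{BL}). By the theory of Senba and Suzuki (\cite{SS}, \cite{suzuki18}), collapses formed in infinite time carry quantized mass, and such collapses do occur: for $k=0$ they arise in a disk at mass $8\pi$ (\cite{KS}). For the Neumann problem in a disk, infinite-time blow-up was recently shown to be generic at the critical mass (\cite{CS}). A secondary threshold of a different kind, for radial solutions of the Neumann problem, is determined in \cite{WW}.

\medskip\noindent
{\bf The role of topology. Main results.} \quad
We answer both questions for every planar domain and every $k>0$. With $\inf\emptyset=\infty$, let
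\begin{align*}
\Ms&:=\inf\big\{m>0\ \big|\ \mbox{all solutions of \eqref{0} with mass $m$ are unbounded}\big\},\\
\Mss&:=\sup\big\{m>0\ \big|\ \mbox{some solution of \eqref{0} with mass $m$ is global}\big\}.
\end{align*}
The first number is the secondary critical mass of \cite{FLW}.

\begin{theo}\label{T1}
Let $k>0$.

i) If $\Omega$ is simply connected, then
\[
8\pi<\Ms\le\Mss<\infty.
\]
Steady states exist for each $m\in(0,\Ms]$ and for $m=\Mss$, and every solution of mass $m>\Mss$ blows up in finite time.

ii) If $\Omega$ is not simply connected, then there is a steady state of every mass $m>0$. In particular, $\Ms=\Mss=\infty$.
\end{theo}

The passage from steady states to arbitrary solutions is provided by our second result.

\begin{theo}\label{T2}
Let $k>0$. Each solution of \eqref{0} either blows up in finite time, or is global and converges uniformly in $\Omega$, as $t\to\infty$, to a steady state of the same mass. If $m\le8\pi$, then the second alternative holds.
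\end{theo}

Thus in any domain and at any mass, {\em all solutions blow up in finite time if and only if \eqref{stat} has no solution}. The example in \cite{KS} shows that $k>0$ is needed in Theorem \ref{T2}.

\medskip\noindent
{\bf Main ideas.} \quad
The mass bounds in \cite{FLW} and \cite{battaglia} come from Pohozaev identities. In a simply connected domain one would use a holomorphic outward field $X$, but for $k>0$ this produces the term $k\io v^2\,\nabla\cdot X$, which has order $m^2$ and no evident sign. We instead let $m\to\infty$. Then $v/m$ tends to a solution $V$ of the equation that also governs limiting Ginzburg-Landau vorticities (\cite[Chapter 13]{SaSe}), for which nonexistence was known in star-shaped domains (\cite{rodiac}). We show that $P=|\nabla V|^2-kV^2$, a classical $P$-function (\cite{sperb}), and the direction of $\nabla V$ satisfy a system of Cauchy-Riemann type. Its orientation is incompatible with positive Euler characteristic.

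For Theorem \ref{T2} we use the symmetrization and scaling ideas of \cite{SS} and \cite{suzuki13}, and the test function $(1-|x|^2)_+^2$ from \cite{BCKZ}, to show that a global solution can only concentrate into $N$ Dirac masses of size $8\pi$. The new step excludes this as well. For $k>0$, Green's function contains the repulsive term $\frac{k}{8\pi}|x-y|^2\ln\frac1{|x-y|}$, and we show that it makes a {\em product} of local masses strictly decrease near every such configuration. For steady states this implies that concentration can only occur at masses approaching $8\pi N$ from above, in analogy with the sign information obtained in \cite{CL02} for mean field equations on surfaces.

\section{Local existence and local masses}
We quote the following from \cite[Proposition 2.1 and Lemma 3.1]{FLW}.

\begin{prop}\label{loc}
For $k\ge0$, \eqref{0} has a unique classical solution on a maximal interval $(0,\tm)$. It conserves mass, $u$ is positive for $t>0$, and $u$ is unbounded if $\tm<\infty$. If $u$ is global and bounded, then along some sequence $t_j\to\infty$ it converges uniformly to a steady state of the same mass.
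\end{prop}

Time translates of solutions will also be called solutions. We fix $\bar k>0$ and $\bar m>0$ and call a solution {\em admissible} if $0\le k\le\bar k$ and $m\le\bar m$. Along a sequence of admissible solutions, $k$ and $m$ may vary. Constants may depend on $\Omega,\bar k$ and $\bar m$, and $\wto$ denotes weak-$\star$ convergence of measures on $\bom$. We identify $\R^2$ with $\mathbb C$ and put
\[
\ell:=\operatorname{diam}\Omega,\qquad \Gamma(z):=\frac1{2\pi}\ln\frac1{|z|},\qquad\varphi(z):=(1-|z|^2)_+^2 .
\]
To each $b\in\bom$ we assign a chart $f$ and a number $\theta$. If $b\in\Omega$, then $f(x):=x-b$ and $\theta:=1$. If $b\in\pO$, then $\theta:=0$ and $f$ is a conformal map, smooth up to the boundary, of a relative neighborhood of $b$ onto an upper half-disk, taking $\pO$ into $\R$, with $f(b)=0$ and $|f'(b)|=1$.

\begin{lem}\label{green}
The Dirichlet Green function $G=G_k\ge0$ of $-\Delta+k$ has the following properties, uniformly for $k\in[0,\bar k]$.

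i) $G(x,y)+|\nabla_xG(x,y)|\le C/|x-y|$.

ii) For $x$ and $y$ near $b$, the function $G(x,y)-\Gamma(f(x)-f(y))+(1-\theta)\Gamma(f(x)-\overline{f(y)})$ has bounded gradient.

iii) For $x$ in a compact subset of $\Omega$ and $y\in\Omega$, the function $\mathcal R(x,y):=G(x,y)-\Gamma(x-y)$ satisfies
\[
\nabla_x\mathcal R=O(1)\qquad\mbox{and}\qquad\nabla_x^2\mathcal R=\frac k{4\pi}\ln\frac{\ell}{|x-y|}\cdot{\rm Id}+O(1).
\]
\end{lem}
\proof
For $k=0$, i) is classical. The function in ii) is then harmonic in $x$, and if $\theta=0$ it vanishes on $\pO$ near $b$, so ii) follows from interior estimates and Schwarz reflection. Both statements extend to $k>0$, because $G_k-G_0=-k\io G_0(x,z)G_k(z,y)dz$ has bounded gradient by $0\le G_k\le G_0\le C\ln\frac{2\ell}{|x-y|}$.

For iii), let $W(z):=|z|^2\ln\frac1{|z|}$, so that $\nabla^2W=2\ln\frac1{|z|}\cdot{\rm Id}+O(1)$. Then $H:=\mathcal R-\frac k{8\pi}W(x-y)$ is bounded in $L^2(dx)$ and solves $(-\Delta_x+k)H=-\frac k{2\pi}-\frac{k^2}{8\pi}W(x-y)$. Interior Schauder estimates bound $H(\cdot,y)$ in $C^2_{loc}(\Omega)$.
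\qed

For small $r$ let $U_r:=\{|f|<r\}$ and $\varphi_r:=\varphi(f/r)$, extended by zero. Then $\varphi_r\in C^{1,1}(\bom)$ and $\partial_\nu\varphi_r=0$ on $\pO$, so that
\begin{equation}\label{weak}
r^2\frac d{dt}\io u\varphi_r=\io uA_r+\io\io u(x)u(y)B_r(x,y)\,dydx,
\end{equation}
where $A_r:=r^2\Delta\varphi_r$ and $B_r:=\frac{r^2}2\{\nabla\varphi_r(x)\cdot\nabla_xG+\nabla\varphi_r(y)\cdot\nabla_yG\}$.

To estimate $B_r$, write $w=f(x)$, $w'=f(y)$ and $X(w):=-4|f'(x)|^2(1-|w|^2/r^2)_+w$. If $\theta=0$, extend $X$ by $X(\bar w):=\overline{X(w)}$. Then $X$ is Lipschitz uniformly in $r$, and $\nabla X=-4\,{\rm Id}+O(\delta^2+r)$ for $|w|\le\delta r$. By Lemma \ref{green} ii), for $x,y\in U_{2r}$ we have
\[
B_r=-\frac{(X(w)-X(w'))\cdot(w-w')}{4\pi|w-w'|^2}+(1-\theta)\frac{(X(w)-X(\overline{w'}))\cdot(w-\overline{w'})}{4\pi|w-\overline{w'}|^2}+O(r),
\]
where the dot is the scalar product in $\R^2$. Together with Lemma \ref{green} i), this shows that $A_r$ and $B_r$ are bounded, and that for $\delta\le1$ and $K\ge2$,
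\begin{equation}\label{AB}
\begin{array}{ll}
A_r=-8+O(\delta^2+r),\quad B_r=\frac\theta\pi+O(\delta^2+r)\quad&\mbox{if }x,y\in U_{\delta r},\\[1mm]
B_r=O(1/K)&\mbox{if $x\notin U_{Kr}$ or $y\notin U_{Kr}$.}
\end{array}
\end{equation}
In particular,
\begin{equation}\label{lip}
\Big|\frac d{dt}\io u\varphi_r\Big|\le\frac C{r^2},
\end{equation}
and this is uniform for $b$ in compact subsets of $\Omega$. The size of possible atoms can now be read off from the direction of time in which the solutions exist.

\begin{lem}\label{atoms}
Let $u_j$ be admissible solutions with $u_j(\cdot,0)\wto\mu$, let $\alpha:=\mu(\{b\})>0$, and let $\tau>0$.

i) If all $u_j$ exist on $[-\tau,0]$, then $b\in\Omega$ and $\alpha\ge8\pi$.

ii) If all $u_j$ exist on $[0,\tau]$ and $b\in\Omega$, then $\alpha\le8\pi$.
\end{lem}
\proof
Let $\lambda:=\alpha(\theta\alpha/\pi-8)$. If the claim fails, then $\lambda<0$ in case i) and $\lambda>0$ in case ii). Fix a small $\delta>0$, and let $o(1)$ refer to the limit $j\to\infty$ followed by $r\to0$. For $t$ between $0$ and $t_r:=\delta^4r^2\operatorname{sgn}\lambda$, \eqref{lip} gives
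\begin{equation}\label{a1}
\io u_j\varphi_{\delta r}=\alpha+O(\delta^2)+o(1)\qquad\mbox{and}\qquad\io u_j\varphi_{r/\delta}=\alpha+O(\delta^6)+o(1).
\end{equation}
Since $\varphi_{r/\delta}\ge(1-\delta)^2$ on $U_{r/\sqrt\delta}$, the masses of $u_j$ in $U_{\delta r}$ and in $U_{r/\sqrt\delta}$ both equal $\alpha+O(\delta)+o(1)$. By \eqref{weak} and \eqref{AB}, therefore, $r^2\frac d{dt}\io u_j\varphi_r=\lambda+O(\sqrt\delta)+o(1)$, and so
\[
\io u_j(\cdot,t_r)\varphi_r\ge\alpha+\delta^4(|\lambda|-C\sqrt\delta)-o(1).
\]
As $\varphi_r\le\varphi_{r/\delta}$, this contradicts \eqref{a1} if $\delta$ is small.
\qed

Small local mass implies regularity. We shall need this well-known principle in scale-invariant form.

\begin{lem}\label{epsreg}
There is $\eps_0>0$ with the following property. Let $b\in\bom$ and $s,\tau\in(0,1]$, and let an admissible solution satisfy $\int_{\Omega\cap B_s(b)}u\le\eps_0$ for all $t\in[-2\tau s^2,0]$. Then for $t\in[-\tau s^2,0]$,
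\[
\int_{\Omega\cap B_{s/2}(b)}u^3\le\frac{C(\tau)}{s^4},\qquad\mbox{and}\qquad v+|\nabla v|\le\frac{C(\tau)}s\quad\mbox{in }\Omega\cap B_{s/4}(b).
\]
\end{lem}
\proof
Take a cutoff $0\le\zeta\le1$ supported in $B_s(b)$, with $\zeta=1$ on $B_{s/2}(b)$ and $|\nabla\zeta|\le C/s$. Let $y:=\io u^3\zeta^8$, $Y:=\io u^4\zeta^8$ and $Z:=\io u|\nabla u|^2\zeta^8$. Then
\[
y'=-6Z-3\io u^2\nabla u\cdot\nabla\zeta^8+2\io\nabla(u^3\zeta^8)\cdot\nabla v+\io u^3\nabla\zeta^8\cdot\nabla v.
\]
By Young's inequality, the second term is at most $Z+Y+Cs^{-6}$. The third is at most $2Y$, since $-\Delta v\le u$ and $\partial_\nu v\le0$. The fourth is at most $Y+Cs^{-4}\io\zeta^4|\nabla v|^4$. By Lemma \ref{green} i) we have $\zeta|\nabla v|\le C|\cdot|^{-1}*(\zeta u)+C/s$, so that the Hardy-Littlewood-Sobolev and H\"older inequalities give
\[
\io\zeta^4|\nabla v|^4\le C\|\zeta u\|_{L^{4/3}}^4+Cs^{-2}\le C\io u^2\zeta^4+Cs^{-2}.
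\]
Altogether, $y'\le-5Z+5Y+Cs^{-6}$. Applying the embedding $W^{1,1}(\Omega)\hookrightarrow L^2(\Omega)$ to $u^2\zeta^4$, we find
\[
Y\le C\Big(\io u|\nabla u|\zeta^4+\frac1s\io u^2\zeta^3\Big)^2\le C\eps_0\Big(Z+\frac1{s^2}\io u^3\zeta^6\Big)\le C\eps_0(Z+Y+s^{-6}).
\]
For small $\eps_0$ it follows that $y'+Y\le Cs^{-6}$. Since $Y\ge cs^{-2/3}y^{4/3}$, an ODE comparison yields $y\le C(\tau)s^{-4}$ on $[-\tau s^2,0]$. The estimate for $v$ now follows from Lemma \ref{green} i) and H\"older's inequality.
\qed

\begin{cor}\label{reg}
Let $u_j$ be admissible solutions on $[-\tau,0]$ with $u_j(\cdot,0)\wto\mu$. If $\mu(\{b\})=0$, then there are a neighborhood $U$ of $b$ in $\bom$ and $\tau'>0$ such that on $U\times[-\tau',0]$ and for large $j$, $(\nabla v_j)$ is bounded and $(u_j)$ is bounded in a H\"older space. In particular, if $\mu$ has no atoms, then $(u_j(\cdot,0))$ is bounded in $L^\infty(\Omega)$.
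\end{cor}
\proof
By \eqref{lip}, Lemma \ref{epsreg} applies with some fixed small $s$ and time interval. The rest is the local theory of linear equations with bounded drift and conormal boundary conditions (\cite[Chapter VI]{lieberman}).
\qed

\section{Mass bounds for steady states in simply connected domains}
In this section $k>0$ is fixed. We write $\partial_z=\frac12(\partial_1-i\partial_2)$ and view the outer normal $\nu$ as a complex number. The first step identifies the limit of steady states with diverging mass.

\begin{lem}\label{limit}
Let $\Omega$ be simply connected, and suppose that there are steady states $(u_j,v_j)$ with masses $m_j\to\infty$. Then there is a real Lipschitz function $V$, vanishing on $\pO$, such that $Q:=V_z^2$ belongs to $W^{1,q}(\Omega)$ for all $q<\infty$ and satisfies
\begin{equation}\label{Q}
Q_{\bar z}=\frac k2VV_z\quad\mbox{in }\Omega\qquad\mbox{and}\qquad\nu^2Q\in\R\setminus\{0\}\quad\mbox{on }\pO.
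\end{equation}
\end{lem}
\proof
Let $V_j:=v_j/m_j$. Since $(-\Delta+k)V_j$ is a probability density, along a subsequence $V_j\to V$ in $W_0^{1,p}(\Omega)$ for all $p<2$, with $V\ge0$ and $(-\Delta+k)V\ge0$.

{\em Step 1: An equation in which $u$ does not appear.} A steady state is smooth in $\bom$ and satisfies $v_{z\bar z}=\frac14(kv-u)$ and $u_z=uv_z$. Hence $\partial_{\bar z}(v_{zz}-\frac12v_z^2)=\frac k4(1-v)v_z$. Consequently
\[
Q_j:=(V_j)_z^2-\frac2{m_j}(V_j)_{zz}\qquad\mbox{satisfies}\qquad\partial_{\bar z}Q_j=h_j:=\frac k2\Big(V_j-\frac1{m_j}\Big)(V_j)_z,
\]
and $h_j\to h:=\frac k2VV_z$ in $L^p(\Omega)$ for $p<2$. As $\Delta V_j$ is bounded in $L^1$, the Calder\'on-Zygmund theorem bounds $(V_j)_{zz}$ in weak $L^1$ on compact subsets of $\Omega$. Therefore $Q_j\to Q=V_z^2$ locally in measure.

On $\pO$ we have $u_j=\Lambda_j:=m_j/\io e^{v_j}\le m_j/|\Omega|$, and $g_j:=-\partial_\nu v_j\ge0$ fulfils
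\begin{equation}\label{flux}
\frac1{m_j}\int_{\pO}g_j=1-k\io V_j\le1.
\end{equation}
Let $\kappa$ be the curvature of $\pO$, and let a prime denote the arclength derivative in the direction $i\nu$. In the frame $(\nu,i\nu)$, the Hessian of $v_j$ has diagonal entries $-\Lambda_j+\kappa g_j$ and $-\kappa g_j$, and off-diagonal entry $-g_j'$. This gives
\begin{equation}\label{bd}
\nu^2Q_j=\frac1{m_j^2}\Big(\frac{g_j^2}4+\frac{\Lambda_j}2-\kappa g_j-ig_j'\Big)\qquad\mbox{on }\pO.
\end{equation}

{\em Step 2: Passage to the limit.} Let $f$ map the unit disk $\DD$ conformally onto $\Omega$; it extends to a diffeomorphism of the closures. Put $\tilde Q_j:=f'^2\,Q_j\circ f$ and $\tilde h_j:=f'^2\overline{f'}\,h_j\circ f$, and define $\tilde Q$ and $\tilde h$ likewise. Then $\partial_{\bar w}\tilde Q_j=\tilde h_j$ in $\DD$, and $w^2\tilde Q_j=|f'|^2(\nu^2Q_j)\circ f$ on $\partial\DD$. By \eqref{flux} and \eqref{bd}, $\im(w^2\tilde Q_j)\to0$ in the dual of $C^1(\partial\DD)$. By Stokes' theorem,
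\begin{equation}\label{cj}
c_j:=\frac1{2\pi}\int_{\partial\DD}\re(w^2\tilde Q_j)\,|dw|=\frac1\pi\re\int_\DD w\tilde h_j\ \to\ c:=\frac1\pi\re\int_\DD w\tilde h.
\end{equation}
Let $\T$ be the solution operator of the Schwarz problem: $\partial_{\bar w}\T\psi=\psi$ in $\DD$, and on $\partial\DD$ the function $\T\psi$ is real and has mean zero. It is bounded from $L^p(\DD)$ to $W^{1,p}(\DD)$ for $1<p<\infty$. Indeed, $\im\T\psi$ solves the Dirichlet problem for $\Delta\im\T\psi=4\im\psi_w$, and the equation then determines $\nabla\re\T\psi$.

The function $w^2\tilde Q_j-\T(w^2\tilde h_j)$ is holomorphic, and by Schwarz's formula it tends to $c$ locally uniformly. Hence
\begin{equation}\label{rep}
w^2\tilde Q=c+\T(w^2\tilde h).
\end{equation}
It also follows that the holomorphic functions $\tilde Q_j-\T\tilde h_j$ converge in $L^1_{loc}(\DD\setminus\{0\})$, and thus locally uniformly in $\DD$. So $\tilde Q-\T\tilde h$ is holomorphic in $\DD$. Together with \eqref{rep}, this shows that $Q_{\bar z}=h$, and that $Q\in W^{1,p}(\Omega)$ whenever $h\in L^p(\Omega)$ with $1<p<\infty$.

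Using this for $p<2$, we see that $|\nabla V|^2=4|Q|$ lies in every $L^q(\Omega)$, $q<\infty$, and hence so does $h$. Thus $Q\in W^{1,q}(\Omega)\subset C^0(\bom)$ for $2<q<\infty$, and $V$ is Lipschitz. By \eqref{rep}, $\nu^2Q$ is real on $\pO$.

{\em Step 3: Nondegeneracy.} Suppose that $V\equiv0$. Then $c_j\to0$ by \eqref{cj}, while $m_j^{-1}\int_{\pO}g_j\to1$ by \eqref{flux}. But \eqref{bd} and the Cauchy-Schwarz inequality give $c_j\ge\frac1C(m_j^{-1}\int_{\pO}g_j)^2-\frac C{m_j}$, a contradiction. So $V$ is a nontrivial nonnegative supersolution, and Hopf's lemma yields $V\ge\frac1C\dist(\cdot,\pO)$. As $|\nabla V|^2=4|Q|$ is continuous in $\bom$, $Q$ cannot vanish on $\pO$.
\qed

The next lemma contains the topological obstruction.

\begin{lem}\label{top}
If $\Omega$ carries a function $V$ with the properties stated in Lemma \ref{limit}, then $\Omega$ is not simply connected.
\end{lem}
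\proof
Let $P:=4|Q|-kV^2\in W^{1,q}(\Omega)$. On the open set $\{Q\ne0\}$ write locally $Q=|Q|e^{i\vartheta}$. Since $V_z/Q=V_{\bar z}/|Q|$ there, \eqref{Q} gives
\[
\partial_{\bar z}|Q|+i|Q|\vartheta_{\bar z}=|Q|\frac{Q_{\bar z}}Q=\frac k4\partial_{\bar z}V^2,
\]
that is, $P_{\bar z}=-4i|Q|\vartheta_{\bar z}$. In real terms, $\partial_1P=4|Q|\partial_2\vartheta$ and $\partial_2P=-4|Q|\partial_1\vartheta$. Therefore
\begin{equation}\label{CR}
dP\wedge d\vartheta=4|Q|\,|\nabla\vartheta|^2\,dx_1\wedge dx_2\qquad\mbox{a.e.~in }\{Q\ne0\}.
\end{equation}
On $\pO$ we have $P=4|Q|>2\delta$ for some $\delta>0$. Take a smooth nondecreasing $\beta$ with $\beta=0$ on $(-\infty,\delta]$ and $\beta=1$ on $[2\delta,\infty)$. Since $4|Q|\ge P$, the form $\beta(P)d\vartheta=\beta(P)\im(dQ/Q)$ is supported away from the zeros of $Q$. Stokes' theorem gives
\[
\io\beta'(P)\,dP\wedge d\vartheta=\int_{\pO}d\vartheta,
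\]
where the right side means the total change of $\arg Q$. This identity is justified by approximating $Q$ and $V$ by smooth functions in $W^{1,q}(\Omega)$, $q>2$.

By \eqref{CR} the left side is nonnegative. As $\nu^2Q$ is real and nonzero on $\pO$, the right side is $-2$ times the total change of $\arg\nu$. It thus equals $-4\pi(1-\gamma)$, where $\gamma$ is the number of holes of $\Omega$. Hence $\gamma\ge1$.
\qed

Combining the two lemmas, we obtain:

\begin{cor}\label{bound}
If $\Omega$ is simply connected and $k>0$, then the masses of the steady states form a bounded set.
\end{cor}

\section{Concentration in global solutions}
For $a\in\bom$ and $r>0$ we now let
\[
\varphi_{a,r}(x):=\varphi\Big(\frac{x-a}r\Big)\qquad\mbox{and}\qquad\Phi(t)=\Phi_{a,r}(t):=\io u\varphi_{a,r}.
\]
We call $(a,r)$ {\em centered} at time $t$ if $\io u\nabla\varphi_{a,r}=0$. This holds at interior local maxima of $a\mapsto\Phi_{a,r}(t)$. For $B:=B_r(a)\subset\Omega$, $\xi:=(x-a)/r$ and $\eta:=(y-a)/r$, we put
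\[
M:=\int_Bu,\qquad I_p:=\int_Bu|\xi|^p,\qquad\Theta:=\int_{\Omega\setminus B}\frac{u}{|\xi|^2},
\]
so that $\Phi=M-2I_2+I_4$, and
\[
L:=\int_B\io u(x)u(y)(1-|\xi|^2)|\xi|^2\int_0^1\ln\frac\ell{|a+s(x-a)-y|}\,dsdydx .
\]
The integrand of $L$ is nonnegative. The following refinement of \eqref{weak} will be used in both directions.

\begin{lem}\label{master}
Let $\dist(a,\pO)\ge d>0$ and $r\le\min\{\frac d2,1\}$. If $(a,r)$ is centered at time $t$ for an admissible solution, then at that time
\begin{equation}\label{m}
\Big|\pi r^2\Phi'-(M-8\pi)(M-2I_2)+kr^2L\Big|\le I_1^2+4\Theta I_2+C(d)r^2I_2 .
\end{equation}
\end{lem}
\proof
In $B$ we have $r^2\Delta\varphi_{a,r}=-8+16|\xi|^2$ and $r^2\nabla\varphi_{a,r}=-4r(1-|\xi|^2)\xi$. Diffusion thus contributes $-8\pi(M-2I_2)$ to $\pi r^2\Phi'$. In the drift term we write $G=\Gamma+\mathcal R$ and distinguish three parts.

After symmetrization, the part due to $\Gamma$ and $y\in B$ is
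\[
\int_B\int_Bu(x)u(y)\Big(1-\re\frac{|\xi|^2\xi-|\eta|^2\eta}{\xi-\eta}\Big).
\]
Since $|\xi|^2\xi-|\eta|^2\eta=(|\xi|^2+|\eta|^2)(\xi-\eta)+\xi\eta(\bar\xi-\bar\eta)$, it differs from $M(M-2I_2)$ by at most $I_1^2$.

In the other two parts, centering allows us to subtract from the $x$-gradient of the kernel its value at $x=a$. The part due to $\Gamma$ and $y\notin B$ then reads
\[
2\int_B\int_{\Omega\setminus B}u(x)u(y)(1-|\xi|^2)\,\xi\cdot\Big(\frac{\xi-\eta}{|\xi-\eta|^2}+\frac\eta{|\eta|^2}\Big).
\]
The last bracket has modulus $|\xi|/(|\xi-\eta||\eta|)$, and $|\xi-\eta|\ge|\eta|(1-|\xi|)$. So this part is at most $4\Theta I_2$ in modulus. Finally, the part due to $\mathcal R$ is
\[
-4\pi r^2\int_B\io u(x)u(y)(1-|\xi|^2)\int_0^1\xi\cdot\nabla_x^2\mathcal R(a+s(x-a),y)\,\xi\,ds,
\]
which equals $-kr^2L+O(r^2I_2)$ by Lemma \ref{green} iii).
\qed

As a first consequence, the local mass of a global solution can exceed $8\pi$ only by an exponentially small amount.

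\begin{lem}\label{excess}
There is $r_0>0$ such that every global admissible solution satisfies
\[
\Phi_{a,r}(t)\le8\pi+e^{-2/r}\qquad\mbox{for all $a\in\bom$, $r\le r_0$ and $t\ge1$.}
\]
\end{lem}
\proof
There is $R>0$ such that for all these solutions and all $t\ge1$, the mass in $\Omega\cap B_R(a)$ is at most $8\pi+1$ if $a\in\bom$, and at most $1$ if $a\in\pO$. Otherwise, letting $R\to0$ would produce an atom forbidden by Lemma \ref{atoms}.

Let $r\le\min\{\frac R4,1\}$ and $\Psi(t):=\max_{a\in\bom}\Phi_{a,r}(t)$. Suppose that $\Psi(t)\ge8\pi+e^{-2/r}$ at some $t\ge1$, and let $a$ be a maximizer. Then $\dist(a,\pO)\ge\frac R2$, and $(a,r)$ is centered. The number $E:=M-8\pi$ satisfies
\[
e^{-2/r}\le E\le1\qquad\mbox{and}\qquad I_2\le2I_2-I_4=M-\Phi\le E,
\]
and we have $\Theta\le1+\bar mr^2/R^2$. Since $\frac1{2-\sigma}\le\frac{1+\sigma}2$ for $\sigma\in[0,1]$, the Cauchy-Schwarz inequality gives
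\[
I_1^2\le(2I_2-I_4)\int_B\frac u{2-|\xi|^2}\le\frac E2(M+I_2).
\]
The innermost integral in $L$ is at most $\ln\frac\ell{|x-a|}+2$. Splitting $B$ at $|\xi|=e^{-1/r}$, we find
\[
L\le C\int_Bu|\xi|^2\Big(1+\ln\frac1{r|\xi|}\Big)\le\frac Cr\big(I_2+e^{-2/r}\big)\le\frac{CE}r.
\]
Inserting these estimates into \eqref{m} yields, for $r$ below some $r_0$,
\[
\pi r^2\Phi_{a,r}'(t)\ge E\Big(\frac M2-\frac52I_2-4-Cr\Big)\ge E\Big(4\pi-\frac{13}2-Cr\Big)\ge e^{-2/r}.
\]
So the lower right derivative of $\Psi$ is at least $e^{-2/r}/(\pi r^2)$ whenever $\Psi\ge8\pi+e^{-2/r}$. If this level were ever reached, $\Psi$ would grow without bound, contrary to $\Psi\le m$.
\qed

Diffusion is incompatible with such rapid decay of the mass next to an atom, unless no diffuse mass is left at all.

\begin{lem}\label{quant}
Let $u_j$ be global admissible solutions and $t_j\ge1$, and suppose that $u_j(\cdot,t_j)\wto\mu$. If $\mu$ has an atom, then
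\begin{equation}\label{dirac}
\mu=8\pi\sum_{i=1}^N\delta_{a_i}\qquad\mbox{with $N\ge1$ and distinct }a_1,\dots,a_N\in\Omega.
\end{equation}
\end{lem}
\proof
Shift $t_j$ to $0$. By Lemma \ref{atoms}, the set $A$ of atoms is a finite subset of $\Omega$, and each atom has mass $8\pi$. By Corollary \ref{reg}, $\mu=8\pi\sum_{a\in A}\delta_a+u_\star dx$, where $u_j(\cdot,0)\to u_\star$ locally uniformly in $\bom\setminus A$.

Suppose that $u_\star(b)=0$ for some $b\in\Omega\setminus A$. The drifts $\nabla v_j$ are bounded near $(b,0)$, so the parabolic Harnack inequality (\cite{AS}) shows that $u_j(x,t)\to0$ for $x$ near $b$ and small $t<0$. By equicontinuity, $u_\star=0$ near $b$. Since $\Omega\setminus A$ is connected, either $u_\star\equiv0$, as claimed, or $u_\star>0$ in $\Omega\setminus A$.

Assume the latter, and let $0\in A$ without loss of generality. Choose $s_0\le1$ such that $B_{4s_0}(0)\subset\Omega$ and $\mu(\overline{B_{2s_0}(0)}\setminus\{0\})\le\eps_0/8$. Let $\sigma\in(0,s_0)$. For large $j$, the mass of $u_j(\cdot,0)$ in $\{\frac\sigma2\le|x|\le2s_0\}$ is at most $\eps_0/4$. For $\sigma\le|x|\le s_0$ we apply \eqref{lip} to $\varphi_{x,|x|/2}$, and then Lemma \ref{epsreg} with $b=x$ and $s=|x|/4$. This gives $K$ and $C$, independent of $\sigma$, such that for large $j$,
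\begin{equation}\label{drift}
v_j+|\nabla v_j|\le\frac C{|x|}\qquad\mbox{if $\sigma\le|x|\le s_0$ and }-\frac{|x|^2}K\le t\le0.
\end{equation}
After enlarging $K$, equicontinuity also gives $c\in(0,1)$, independent of $\sigma$, with $u_j\ge c$ on $\{|x|=s_0\}\times[-s_0^2/K,0]$ for large $j$.

The operator $\mathcal L_j:=\partial_t-\Delta+\nabla v_j\cdot\nabla+kv_j$ satisfies $\mathcal L_ju_j=u_j^2>0$. Let $\phi:=|x|^2+Kt-\sigma^2$. In the region $\{\phi>0,\ |x|<s_0,\ t\le0\}$ we have $\phi\le|x|^2$, and \eqref{drift} applies. Hence
\[
\mathcal L_j\phi^\beta\le\phi^{\beta-1}\big(K\beta+C\beta+C-4\beta^2\big)\le0
\]
for some large $\beta$ independent of $\sigma$. By comparison, $u_j\ge c\phi^\beta$ in this region. Letting $j\to\infty$ and then $\sigma\to0$, we obtain $u_\star(x)\ge c|x|^{2\beta}$ near $0$. But Lemma \ref{excess} shows that $\io u_\star\varphi_{0,r}\le e^{-2/r}$ for all small $r$, a contradiction.
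\qed

\section{Absence of infinite-time blow-up. Proof of Theorem \ref{T2}}
From now on $k>0$ is fixed. To detect closeness to a measure of the form \eqref{dirac}, we let
\[
\Pi_\rho(\mu):=\max\bigg\{\prod_{i=1}^N\int\varphi_{b_i,\rho}\,d\mu\ \bigg|\ b_1,\dots,b_N\in\bom,\ |b_i-b_l|\ge2\rho\mbox{ for }i\ne l\bigg\}
\]
for small $\rho$. This functional is weakly continuous. If $\mu$ has mass $8\pi N$, then the inequality of arithmetic and geometric means shows that
\begin{equation}\label{amgm}
\Pi_\rho(\mu)\le(8\pi)^N,
\end{equation}
and in the case of equality $\mu=8\pi\sum_i\delta_{b_i}$ for each maximizer $(b_i)$.

The next lemma is the key to Theorem \ref{T2}. Taking logarithmic derivatives makes the leading terms linear in the local masses, so that exchange of mass between different peaks cancels. Two radii are used because the weight in $L$ vanishes at the edge of each ball.

\begin{lem}\label{repel}
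For $N\ge1$ and $d>0$ there is $r\in(0,\frac d8]$ with the following property. Let $u_j$ be solutions with masses $m_j$, positive and classical at time $0$, such that $u_j(\cdot,0)\wto8\pi\sum_{i=1}^N\delta_{a_i}$, where the $a_i$ have distance at least $d$ from each other and from $\pO$. For $\rho\in\{r,2r\}$ let $(b_{i,\rho})_i$ be a maximizer for $\Pi_\rho(u_j(\cdot,0))$, and let $\Phi_{i,\rho}(t):=\io u_j\varphi_{b_{i,\rho},\rho}$. Then for large $j$,
\begin{equation}\label{rp}
\sum_{\rho\in\{r,2r\}}\sum_{i=1}^N\frac{\Phi_{i,\rho}'(0)}{\Phi_{i,\rho}(0)}<\frac{5(m_j-8\pi N)}{4\pi r^2}.
\end{equation}
\end{lem}
\proof
Let $r\le\min\{\frac d8,\frac12\}$. By the equality case in \eqref{amgm}, after relabeling we have $b_{i,\rho}\to a_i$ as $j\to\infty$. The constraints are therefore inactive for large $j$, and each $(b_{i,\rho},\rho)$ is centered.

We first treat one of these pairs, in the notation of Lemma \ref{master}. As $j\to\infty$, we have $M\to8\pi$, $\Phi\to8\pi$ and $\Theta\le C\rho^2+o(1)$. Moreover,
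\[
(M-8\pi)(M-2I_2)=(M-8\pi)(\Phi-I_4)=(M-8\pi)\Phi+o(1)I_2.
\]
For $\sigma\in(0,\frac12]$ let $M_\sigma:=\int_{|\xi|\le\sigma}u_j$. Restricting the integral defining $L$ to $\{|\xi|,|\eta|\le\sigma\}$, we see that
\[
I_1^2\le2M_\sigma\int_{|\xi|\le\sigma}u_j|\xi|^2+2(M-M_\sigma)I_2\le\frac{8L}{3\ln\frac\ell{2\sigma\rho}}+o(1)I_2.
\]
As $\sigma$ is arbitrary, $I_1^2=o(1)(L+I_2)$. Restricting instead to $\{|\xi|\le\frac34,\ |\eta|\le1\}$ gives
\[
L\ge\frac7{16}M\ln\frac\ell{4r}\cdot I^\circ,\qquad\mbox{where }I^\circ:=\int_{|\xi|\le3/4}u_j|\xi|^2.
\]
Since $\Phi\le M$, we conclude from \eqref{m} that for large $j$,
\begin{equation}\label{one}
\frac{\Phi'}\Phi\le\frac{M-8\pi}{\pi\rho^2}-\frac{7k}{32\pi}\ln\frac\ell{4r}\cdot I^\circ+C_1I_2,
\end{equation}
where $C_1$ depends on $\Omega,k,N$ and $d$, but not on $r$.

We now sum over all $2N$ pairs. Let $\Sigma>0$ be the mass of $u_j(\cdot,0)$ outside the balls $B_r(b_{i,r})$. For each $\rho$ the balls are disjoint, so the first terms in \eqref{one} add up to at most
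\[
\frac{m_j-8\pi N-\Sigma}{\pi r^2}+\frac{m_j-8\pi N}{4\pi r^2}.
\]
Each $I_2$ is at most the corresponding $I^\circ$ plus the mass in the ring $\{\frac34<|\xi|<1\}$. For large $j$, the rings of the larger balls lie outside all smaller balls, and so carry total mass at most $\Sigma$. The ring of each smaller ball lies in the region $\{\frac14\le|\xi|\le\frac34\}$ of the corresponding larger ball, so its mass is at most $16$ times the quantity $I^\circ$ of the latter. Hence $\sum I_2\le17\sum I^\circ+\Sigma$, and \eqref{rp} follows if $r$ is so small that
\[
C_1<\frac1{\pi r^2}\qquad\mbox{and}\qquad17C_1\le\frac{7k}{32\pi}\ln\frac\ell{4r}.
\]
\qed

A solution therefore cannot approach a quantized configuration.

\begin{lem}\label{bdd}
If $\tm=\infty$, or if $m\le8\pi$, then $u$ is bounded in $\Omega\times(0,\tm)$.
\end{lem}
\proof
Suppose that $u$ is unbounded, and let $\omega$ be the weakly compact set of all limits of $u(\cdot,t_j)$ with $t_j\nearrow\tm$. By Corollary \ref{reg}, some element of $\omega$ has an atom. Every such element has the form \eqref{dirac}. This is Lemma \ref{quant} if $\tm=\infty$, and it follows from Lemma \ref{atoms} i) if $m\le8\pi$. In particular, $m=8\pi N$.

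There is $d>0$ such that for all these elements, the points $a_i$ have distance at least $d$ from each other and from $\pO$. Otherwise, by compactness, $\omega$ would contain a measure with a boundary atom or with an atom of mass at least $16\pi$. Take $r$ from Lemma \ref{repel}, and let
\[
\Pi(t):=\Pi_r(u(\cdot,t))\cdot\Pi_{2r}(u(\cdot,t)),\qquad t\in[0,\tm).
\]
This function is continuous and, by \eqref{amgm}, strictly less than $(8\pi)^{2N}$, whereas its upper limit at $\tm$ equals $(8\pi)^{2N}$. So there are times $t_j\nearrow\tm$ with
\[
\Pi(t_j)=\max_{[0,t_j]}\Pi\to(8\pi)^{2N}.
\]
Along a subsequence, $u(\cdot,t_j)\wto\mu\in\omega$. Then $\mu$ realizes equality in \eqref{amgm}, so it has atoms, and Lemma \ref{repel} applies at the times $t_j$. With the maximizers belonging to time $t_j$ kept fixed, we have
\[
\prod_{i,\rho}\Phi_{i,\rho}(t)\le\Pi(t)\le\Pi(t_j)=\prod_{i,\rho}\Phi_{i,\rho}(t_j)\qquad\mbox{for }t\le t_j.
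\]
The logarithmic derivative of this product at $t_j$ is therefore nonnegative. By \eqref{rp} and $m=8\pi N$, it is negative for large $j$.
\qed

It remains to prove convergence, for which we adapt the method of \cite{FLP}.

\medskip
\proofc of Theorem \ref{T2}. \quad
By Lemma \ref{bdd} and Proposition \ref{loc}, it suffices to show that a global bounded solution converges. Its orbit $(u(\cdot,t))_{t\ge1}$ is bounded in a H\"older space, and $u(\cdot,t_j)\to u_\infty$ uniformly for some $t_j\to\infty$ and some steady state $(u_\infty,v_\infty)$ of mass $m$. The energy $\F:=\io u\ln u-\frac12\io uv$ satisfies $\F'=-\D$ with $\D:=\io u|\nabla(\ln u-v)|^2$. So $\F$ decreases to the energy $\F_\infty$ of $u_\infty$.

On $H^1_0(\Omega)$ let $J(v):=\frac12\io(|\nabla v|^2+kv^2)-m\ln\io e^v$. By the Trudinger-Moser inequality, $J$ is analytic and $J''(v_\infty)$ is a compact perturbation of $-\Delta+k$, hence Fredholm of index zero. The {\L}ojasiewicz-Simon inequality for such functionals (\cite[Theorem 1]{FM}) provides $\sigma\in(0,\frac12]$ with
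\[
|J(v)-J(v_\infty)|^{1-\sigma}\le C\|J'(v)\|_{H^{-1}}\qquad\mbox{for $v$ near $v_\infty$ in }H^1_0(\Omega).
\]
With $\hat u:=me^v/\io e^v$, along the solution we have
\[
J'(v)=u-\hat u\qquad\mbox{and}\qquad\F-\F_\infty=J(v)-J(v_\infty)+\io u\ln\frac u{\hat u}.
\]
Here $u$, $\hat u$ and $1/\hat u$ are bounded, and $\io u=\io\hat u$. Therefore $0\le\io u\ln\frac u{\hat u}\le C\|u-\hat u\|_{L^2}^2$, and by Poincar\'e's inequality
\[
\D\ge c\io\Big|\nabla\frac u{\hat u}\Big|^2\ge c\|u-\hat u\|_{L^2}^2.
\]
As long as $u$ is near $u_\infty$ in $(H^1(\Omega))^*$, it follows that $(\F-\F_\infty)^{1-\sigma}\le C\sqrt\D$. Unless the solution is eventually stationary, this gives
\[
\|u_t\|_{(H^1)^*}\le C\sqrt\D\le-C\frac d{dt}(\F-\F_\infty)^\sigma .
\]
Integrating from $t_j$ with large $j$, we see that $u$ never leaves this neighborhood and converges in $(H^1(\Omega))^*$. The limit is $u_\infty$, and the H\"older bound makes the convergence uniform.
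\qed

\section{Consequences for steady states. Proof of Theorem \ref{T1}}
Steady states are global solutions, so the preceding results yield compactness.

\begin{lem}\label{comp}
Let $(u_j,v_j)$ be steady states with parameters $k_j\in[0,\bar k]$ and masses $m_j\to m<\infty$, and suppose that $\|u_j\|_{L^\infty(\Omega)}\to\infty$. Then $m\in\{8\pi,16\pi,\dots\}$. If $k_j\equiv k>0$, then $m_j>m$ for all large $j$.
\end{lem}
\proof
By Corollary \ref{reg} and Lemma \ref{quant}, every weak limit of $(u_j)$ has the form \eqref{dirac}. If $k_j\equiv k>0$, then Lemma \ref{repel} applies along each weakly convergent subsequence, and the left side of \eqref{rp} is zero.
\qed

Steady states correspond to the fixed points of the compact map
\[
\mathcal K_{k,m}(v):=(-\Delta+k)^{-1}\frac{me^v}{\io e^v}
\]
in $C^0(\bom)$. We use the following degree formula of Chen and Lin.

\medskip\noindent
{\bf Theorem B} (\cite{CL03}) \quad {\it Let $\Omega$ have $\gamma$ holes, and let $8\pi N<m<8\pi(N+1)$ with $N\ge1$. Then the Leray-Schauder degree of ${\rm Id}-\mathcal K_{0,m}$ on large balls is $\gamma(\gamma+1)\cdots(\gamma+N-1)/N!$.}

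\medskip
\proofc of Theorem \ref{T1}. \quad
Let $\mathcal S$ be the set of masses of steady states. By Theorem \ref{T2}, all solutions of mass $m\notin\mathcal S$ blow up in finite time. Hence
\[
\Ms=\inf\big((0,\infty)\setminus\mathcal S\big)\le\sup\mathcal S=\Mss .
\]
By Lemma \ref{comp} and elliptic regularity, $\mathcal S$ contains the limit of each of its bounded nondecreasing sequences.

Again by Lemma \ref{comp}, all fixed points of $\mathcal K_{k,m}$ with $0\le m\le8\pi$ lie in some open ball of $C^0(\bom)$ around $0$. By compactness there is $\delta>0$ such that no fixed point lies on the boundary of this ball for $0\le m\le8\pi+\delta$. Since $\mathcal K_{k,0}=0$, the degree on the ball is $1$ for all these $m$. Thus $(0,8\pi+\delta]\subset\mathcal S$, and $\Ms>8\pi$.

If $\Omega$ is simply connected, then $\Mss<\infty$ by Corollary \ref{bound}. The above closedness property shows that $\Ms$ and $\Mss$ belong to $\mathcal S$, which proves i).

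Now let $\gamma\ge1$, and let $m>8\pi$ with $m\notin8\pi\N$. By Lemma \ref{comp}, the fixed points of $\mathcal K_{k',m}$ are bounded uniformly for $k'\in[0,k]$. By homotopy invariance, the degree of ${\rm Id}-\mathcal K_{k,m}$ on large balls is the positive number in Theorem B. So $m\in\mathcal S$. The masses in $8\pi\N$ are obtained as increasing limits, which proves ii).
\qed

\section{Discussion and biological interpretation}
By Lemma \ref{atoms} ii), data sufficiently close to $m\delta_a$ with $a\in\Omega$ and $m>8\pi$ lead to finite-time blow-up. Every simply connected domain therefore displays the three regimes found for the disk in \cite{FLW}. For $m\le8\pi$, all solutions converge to equilibrium. For $8\pi<m\le\Ms$, a range which is never empty, equilibria coexist with exploding solutions. For $m>\Mss$, all solutions explode in finite time. In a domain with a hole, the second regime extends to all $m>8\pi$.

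For the cell model, this means that a fragment fixed on a simply connected adhesive patch of any shape tolerates only a bounded amount of myosin. A single hole in the patch, however small, makes resting states available at every myosin level, although we make no claim about their stability. In either case, traction with the substrate rules out slow collapse: the myosin distribution either becomes singular in finite time or comes to rest.

Our bound for $\Mss$ is obtained by contradiction and is not explicit. We have not decided whether $\Ms=\Mss$ in every simply connected domain, nor whether the growth like $k|\Omega|$ observed numerically for disks in \cite{FLW} holds for general shapes. The arguments are two-dimensional and give no information in higher dimensions.

\end{document}
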